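# The Sharp Threshold for Identifying Subset Members in Two Stages

Claude

*Autonomous unpublished manuscript*

**Abstract**

In group testing, an unknown subset $P$ of $n$ objects is found by asking whether $P$ meets chosen pools. A two-stage algorithm tests $v$ fixed pools and then settles the objects that remain in doubt. Suppose that each object belongs to $P$ independently with probability $p/n$. For constant $p$, Knill showed that the expected size of the second stage collapses when $v$ has order $\ln^2 n/\ln\ln n$, and asked for the precise tradeoff. We show that with $v\sim c\ln^2 n/\ln\ln n$ pools, the least expected number of unresolved negative objects is $n^{1-2\sqrt c\,\ln 2+o(1)}$, for every $c>0$. The threshold is therefore $c=1/(4\ln^2 2)$. We also determine asymptotically the least expected total number of queries throughout the range $n^{-o(1)}\le p=o(n)$. The lower bounds follow from one inequality: for any distribution on the subsets of a $v$-set, a random set lies in the union of $k$ independent copies with probability at least $\exp(-(\ln^2 2+o(1))v/k)$, as $k\to\infty$ and uniformly in $v$. The constant $\ln^2 2$ is optimal and replaces the previous $\ln 2$.

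## 1 Introduction

Let $\mathcal O$ be a set of $n$ objects containing an unknown set $P$ of *positive* objects. A query names a *pool* $Q\subseteq\mathcal O$ and reveals whether $Q$ meets $P$. A *two-stage algorithm* first queries a fixed family $\mathcal Q$ of $v$ pools. It then queries a second family, chosen in the light of the answers, and it must always determine $P$.

An object is a *candidate* if all its first-stage pools meet $P$. Write $\bar P$ for the set of candidates. The members of $\bar P\setminus P$ are the *unresolved negatives*, and we put $\tilde d=\mathbb E|\bar P\setminus P|$.

The second stage can be completed with $|\bar P|$ individual queries. If every subset may be the positive set, it needs at least $|\bar P\setminus P|$ queries of any kind. Indeed, for $x\in\bar P\setminus P$, the sets $\bar P$ and $\bar P\setminus\{x\}$ give the same first-stage answers as $P$, and only a pool meeting $\bar P$ exactly in $x$ separates them.

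Throughout, $b=\ln 2$. When $P$ is a uniformly random $k$-set, Knill [12] proved that $\tilde d\ge(1-4/k)\,ne^{-bv/k}-k$. The best random pools achieve the exponent $b^2v/k$ rather than $bv/k$. Our main result is that no choice of pools does asymptotically better than these.

THEOREM 1.1. *For every $\epsilon>0$ there is a constant $C$ with the following property. Let $n\ge k\ge C$, take any $v$ pools, and let $P$ be a uniformly random $k$-set. Then*

(a) $\mathbb E|\bar P|\ge n\exp(-(1+\epsilon)b^2v/k)$;

(b) *if $\ln n\ge C(v/k^2+\ln k)\ln k$, then $\tilde d\ge\frac n8\exp(-(1+\epsilon)b^2v/k)$.*

The constant $b^2$ is optimal by Theorem 4.1. Part (b) needs some lower bound on $n$, because cover-free families have $\tilde d=0$ and exist when $\ln n$ is a small multiple of $v/k^2$ [6].

Call $P$ *Bernoulli with parameter $p$* if it contains each object independently with probability $p/n$. The next theorem answers Problem 6.1 of [12].

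THEOREM 1.2. *Let $P$ be Bernoulli with constant parameter $p>0$. If $v\to\infty$ and $\ln v=o(\sqrt{\ln n})$, then the minimum of $\tilde d$ over all families of $v$ pools is*
$$n\,2^{-(1+o(1))\sqrt{2v\ln v}}.$$
*In particular, for every $c>0$ and $v\sim c\ln^2n/\ln\ln n$, the minimum is $n^{1-2b\sqrt c+o(1)}$.*

Thus the threshold is $c=1/(4b^2)=0.5203\ldots$. The bounds of [12] place it between $1/(4b)=0.3606\ldots$ and $e$.

We can also let $p$ vary. Let $N(n,p)$ be the least expected total number of queries of a two-stage algorithm when $P$ is Bernoulli with parameter $p$.

THEOREM 1.3. *Let $n^{-o(1)}\le p=o(n)$ and $L=\ln(n/p)$. Then $N(n,p)=(1+o(1))v^*$, where*
$$v^*=\frac1{4b^2}\min_{y>0}\frac{\bigl(L+p(e^y-1)\bigr)^2}{y}.$$

For $p/\ln n\to\infty$ this gives the familiar value $pL/b^2$. For $p=o(\ln n)$ it gives
$$N(n,p)\sim\frac{\ln^2n}{4b^2\ln(p^{-1}\ln n)}.$$
The formula also describes the transition at $p=\Theta(\ln n)$. A consequence for algorithms with any number of stages is given in Theorem 5.1.

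## 2 Overview of earlier work and significance of results

Knill [12] obtained his bound from a linear programming relaxation, using the fact that $v$ pools have at most $2^v$ outcomes. Berger and Levenshtein [3] determined $N(n,p)$ up to constant factors over a wide range of $p$. Levenshtein [13] found an exact form of the linear programming bound and characterized equality in terms of Steiner systems. These bounds retain the exponent $bv/k$.

Mézard and Toninelli [15] used the FKG inequality to prove $N(n,p)\ge(1-o(1))pL/b^2$, and matched this bound for $p=n^\theta$ with $1/2<\theta<1$. Designs that put every object in about the same number of random pools give the constant $1/b^2$ in many settings [1, 7, 11], and so do explicit Reed–Solomon designs [18]. Our upper bounds use a standard design of this kind. The new content of Theorem 1.3 is the range $p=O(\ln n)$, where the FKG bound is not tight.

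The FKG argument does not give Theorem 1.1 when $v$ is much larger than $k^2$. It requires independent positives, and a Bernoulli set of mean size $k$ has size $2k$ with probability $e^{-O(k)}$. This is then much larger than the probability $e^{-b^2v/k}$ being estimated. In Knill's problem the relevant sets have $v=\Theta(k^2\ln k)$.

The proof of Theorem 1.1(a) shows that for independent, identically distributed subsets of a $v$-set and $k\ge C$,
$$\operatorname{Prob}(X_0\subseteq X_1\cup\dots\cup X_k)\ge\exp(-(1+\epsilon)b^2v/k).\tag{2.1}$$
The left side is the false positive rate of a Bloom filter [4] with $v$ bits, $k$ keys and an arbitrary distribution of bit patterns. Damaschke and Schliep [5] posed the problem of optimizing such patterns. By (2.1), the classical filter has the optimal exponent as $k$ and $v/k$ grow.

Our method is to draw the positives one at a time, from distributions biased towards covering a given object, and to bound the relative entropy of the bias. Each new positive is forced to lie in a sparse random set of pools that are still uncovered. It also lies in other pools, over which we have no control. The main task is to balance the effect of these extra pools on the entropy against the progress they make.

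Several ingredients have precedents. Resampling an object given part of it appears in entropy proofs of cases of Sidorenko's conjecture [17] and in the proof of the spread lemma in [16]. Lemma 3.3 is a variant of the pinning lemma of Montanari and of Raghavendra and Tan; see [2, 8, 9] for related decompositions. We prove it from the optimality conditions for mixture likelihoods [14]. Part (b) of Theorem 1.1 uses the counting of rare small subsets known from cover-free families [10].

Section 3 proves the lower bounds and Section 4 the upper bounds. Section 5 treats general algorithms, and Section 6 states what remains open.

## 3 Lower bound methods

We write $H$, $I$ and $D$ for entropy, mutual information and relative entropy, and $h$ for the binary entropy function, all with natural logarithms. Let $g(x)\subseteq\mathcal Q$ be the set of pools containing $x$, and let $\mu$ be the uniform distribution on $\mathcal O$. For $T\subseteq\mathcal Q$ put
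$$m(T)=\mu\{x: T\subseteq g(x)\}.$$

**3.1 Reduction to a sampling problem.** A *scheme* draws $x_0$ from $\mu$ and then draws $x_1,\dots,x_k$ in successive steps. The *history* before a step consists of the earlier objects and any auxiliary variables recorded with them. If $\nu$ is the distribution of the next object given the history, the *cost* of the step is $\mathbb E\,D(\nu\|\mu)$. We write $A=g(x_0)$ and $X_i=g(x_i)$. A pool is *covered* once it belongs to some $X_i$ with $i\ge1$.

For distributions $\nu,\lambda$ and an event $\mathcal E$ with $\nu(\mathcal E)=\alpha>0$, data processing gives
$$\ln\frac1{\lambda(\mathcal E)}\le\frac{D(\nu\|\lambda)+h(\alpha)}\alpha.\tag{3.1}$$

LEMMA 3.1. *Suppose a scheme has total cost $K$ and produces a member of $\mathcal E\subseteq\mathcal O^{k+1}$ with probability $\alpha>0$. Then $\mu^{k+1}(\mathcal E)\ge\exp(-(K+h(\alpha))/\alpha)$.*

*Proof.* By the chain rule and convexity, the distribution of $(x_0,\dots,x_k)$ has relative entropy at most $K$ with respect to $\mu^{k+1}$. Apply (3.1). ∎

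In a *forced step*, the history $\mathcal H$ determines a set $U\subseteq A$ and numbers $\delta_a\in[0,1]$ for $a\in U$. Draw $T\subseteq U$ by including each $a$ independently with probability $\delta_a$. Then draw $x$ uniformly from the objects with $T\subseteq g(x)$, of which $x_0$ is one. Put $X=g(x)$. Given $T$, the density of $x$ with respect to $\mu$ is $1/m(T)$ on its support. Hence
$$\text{cost}=\mathbb E\ln\frac1{m(T)}-I(T;x\mid\mathcal H).\tag{3.2}$$

**3.2 The cost of a forced step.** We first bound the first term of (3.2). The weights in the next lemma will compensate for the fact that $U$ is only a part of $A$.

LEMMA 3.2. *For $B\subseteq\mathcal Q$, let $M_B\ge0$ be a function of the history. Suppose that $\mathbb E(M_B\mid x_0)\le1$ for each fixed $B$, and that $M_B>0$ whenever $B\subseteq U$. Then for every $\tau>0$,*
$$\mathbb E\ln\frac1{m(T)}\le v\tau+\mathbb E\Bigl[\sum_{a\in U}\Bigl(\delta_a\ln\frac1\tau-h(\delta_a)\Bigr)-\ln M_T\Bigr].$$

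*Proof.* Let $\pi(B)=\operatorname{Prob}(T=B\mid\mathcal H)$. Since $\operatorname{Prob}(B\subseteq A)=m(B)$,
$$\mathbb E\frac{\tau^{|T|}M_T}{m(T)\pi(T)}\le\sum_{B:\,m(B)>0}\tau^{|B|}\,\frac{\mathbb E(\mathbf 1_{B\subseteq A}M_B)}{m(B)}\le(1+\tau)^v\le e^{v\tau}.$$
Apply Jensen's inequality, using $\mathbb E|T|=\mathbb E\sum_a\delta_a$ and $\mathbb E\ln\pi(T)=-\mathbb E\sum_ah(\delta_a)$. ∎

To estimate the weights we need concentration for $X$. This can be obtained by revealing a small amount of information.

LEMMA 3.3. *Let $Y$ be a random subset of a finite set $U$, and let $\eta>0$ and $j\ge1$. There is a finitely valued random variable $S$, jointly distributed with $Y$, such that the numbers $\rho_a=\operatorname{Prob}(a\in Y\mid S)$ satisfy*
$$I(Y;S)\le\eta\sum_{a\in U}\Bigl(\ln j\cdot\mathbb E\rho_a+\frac1j\Bigr)\tag{3.3}$$
*and, for all choices of $\gamma_a\ge0$,*
$$\mathbb E\Bigl(e^{-\sum_{a\in Y}\gamma_a}\Bigm|S\Bigr)\le\exp\Bigl(-\sum_{a\in U}\rho_a\gamma_a\Bigl(1-\frac{\gamma_a}\eta\Bigr)\Bigr).\tag{3.4}$$

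*Proof.* For $B\subseteq U$ and $u\in[0,1]^U$, let
$$G(B,u)=\prod_{a\in U}e^{-\eta u_a}\prod_{a\in B}u_a^\eta.$$
The convex hull of the vectors $G(\cdot,u)$ is compact. So some finite convex combination $Z=\sum_u\pi(u)G(\cdot,u)$ maximizes $\mathbb E\ln Z(Y)$ over this hull, and $Z(Y)>0$ almost surely.

Moving weight towards any $u'$ shows that
$$\psi(u'):=\mathbb E\bigl(G(Y,u')/Z(Y)\bigr)\le1.$$
The $\pi$-average of $\psi$ is $1$, so $\psi(u)=1$ whenever $\pi(u)>0$. Define $S$ by
$$\operatorname{Prob}(S=u\mid Y)=\pi(u)G(Y,u)/Z(Y).$$
Then $S$ has distribution $\pi$, and conditioning on $S=u$ multiplies the distribution of $Y$ by $G(Y,u)/Z(Y)$.

Take $u'_a=u_ae^{-\gamma_a/\eta}$. The inequality $\psi(u')\le1$ becomes
$$\mathbb E\Bigl(e^{-\sum_{a\in Y}\gamma_a}\Bigm|S=u\Bigr)\le\exp\Bigl(-\eta\sum_au_a(1-e^{-\gamma_a/\eta})\Bigr).$$
Differentiating at $\gamma=0$ gives $\rho_a\ge u_a$. If $u_a<1$, small negative $\gamma_a$ are also allowed, which gives $\rho_a\le u_a$. Thus $\rho_a=u_a$ in every case. Now (3.4) follows from $1-e^{-t}\ge t-t^2$ for $t\ge 0$.

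Finally, let $u^0$ have all coordinates equal to $1/j$. By the maximality of $Z$,
$$I(Y;S)=\mathbb E\ln\frac{G(Y,S)}{Z(Y)}\le\mathbb E\ln\frac{G(Y,S)}{G(Y,u^0)}=\eta\sum_a\mathbb E\Bigl(\rho_a\ln(j\rho_a)-\rho_a+\frac1j\Bigr).$$
This implies (3.3). ∎

We now bound the second term of (3.2). In the next lemma everything is conditional on a fixed history.

LEMMA 3.4. *In a forced step, let $S$ be generated from $X\cap U$ using fresh randomness. Let $0<\xi\le1$, and put $\rho_a=\operatorname{Prob}(a\in X\mid S)$ and $\rho'_a=\min(\rho_a,\xi)$. Let $\sigma_a\ge0$, with $\sigma_a>0$ whenever $\delta_a>0$. Then*
$$I(T;x)+I(X\cap U;S)\ge\sum_{a\in U}\Bigl[h(\delta_a)+\delta_a\ln\sigma_a-\Bigl(\ln(1+\sigma_a)+\frac{2\sqrt{\sigma_a\delta_a}}\xi\Bigr)\mathbb E\rho'_a\Bigr].$$

*Proof.* Let $\chi_a$ be the indicator of $a\in T$. These indicators are independent, and $T\to x\to X\cap U\to S$ is a Markov chain. So the left side is at least
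$$\sum_a\bigl(I(\chi_a;X,S)+I(\chi_a;S)\bigr).$$
It suffices to bound each summand. The case $\delta_a=0$ is trivial, so fix $a$ with $\delta_a>0$ and drop the subscript.

Call $S$ *heavy* if $\rho>\xi$, and let $\alpha$ be the probability of this event. Split $\delta=\delta_1+\delta_2$, where $\delta_2=\operatorname{Prob}(\chi=1,\ S\text{ heavy})$. Split $\operatorname{Prob}(a\in X)=\beta_1+\beta_2$ in the same way. Then
$$\beta_1\le\mathbb E\rho',\qquad\beta_2\le\alpha\le\mathbb E\rho'/\xi.$$
We use $h(t)\le\ln(1+\sigma)-t\ln\sigma$ and $h(t)\le t\ln(e/t)$. Since $\chi=1$ implies $a\in X$,
$$H(\chi\mid X,S)\le\beta_1h\Bigl(\frac{\delta_1}{\beta_1}\Bigr)+\beta_2h\Bigl(\frac{\delta_2}{\beta_2}\Bigr)\le\beta_1\ln(1+\sigma)-\delta_1\ln\sigma+\delta_2\ln\frac{e\alpha}{\delta_2}.$$
Data processing for the event that $\chi=1$ and $S$ is heavy gives $I(\chi;S)\ge\delta_2\ln(\delta_2/(e\delta\alpha))$. Therefore
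$$I(\chi;X,S)+I(\chi;S)\ge h(\delta)+\delta\ln\sigma-\beta_1\ln(1+\sigma)-2\delta_2\ln\frac{e\alpha\sqrt{\sigma\delta}}{\delta_2}.$$
The last term subtracted is at most $2\alpha\sqrt{\sigma\delta}$, because $t\ln(ec/t)\le c$. Throughout, terms with a zero coefficient are read as zero. ∎

**3.3 Covering almost all pools.** The probabilities $\delta_a$ will be chosen by means of a potential function.

LEMMA 3.5. *For $0<\omega<1$ there is a nonincreasing function $F$ on $[0,\infty)$, with bounded Lipschitz derivative $F'=-2b\varphi$, such that $F\ge\omega$, $F(1)\le2\omega$, $F(0)\ge1/\omega$, and*
$$F(z)+bz\varphi(z)\ge\ln(1+\varphi(z)^2)+\omega\qquad(z\ge0).\tag{3.5}$$

*Proof.* The function $f(t)=b^{-1}t\ln(1+t^{-2})$ has $f(1)=1$, and for $t\ge1$,
$$bf'(t)=\ln(1+t^{-2})-\frac2{1+t^2}<\frac1{t^2}-\frac2{1+t^2}\le0.$$
Put $z_0=f(e^{1/\omega})$ and define
$$\varphi(z)=\begin{cases}e^{1/\omega}&0\le z\le z_0,\\ f^{-1}(z)&z_0\le z\le1,\\ \max(0,\,1-(z-1)/\omega)&z\ge1,\end{cases}\qquad F(z)=\omega+2b\int_z^\infty\varphi.$$
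Here $f^{-1}$ is the inverse of $f$ on $[1,\infty)$. The function $\varphi$ is bounded and Lipschitz, and $F(1)=(1+b)\omega$.

For $z\ge1$ we have $0\le\varphi\le1$. By convexity, $\ln(1+\varphi^2)\le b\varphi$, which gives (3.5).

For $z<1$, the function $\Delta=F+bz\varphi-\ln(1+\varphi^2)$ satisfies
$$\Delta'=-b\varphi+\varphi'\Bigl(bz-\frac{2\varphi}{1+\varphi^2}\Bigr).$$
This vanishes on $(z_0,1)$, as one sees by differentiating $f(\varphi(z))=z$. It is negative on $(0,z_0)$. Hence $\Delta(z)\ge\Delta(1)\ge\omega$ on $[0,1]$. At $z=0$ this gives $F(0)\ge1/\omega$. ∎

THEOREM 3.1. *For $0<\omega<1$ there is a constant $C_1$ such that the following holds for $j\ge C_1$. Suppose the history of a scheme determines a set $U_0\subseteq A$. The scheme can be continued by $j$ forced steps, each with $U\subseteq U_0$ and $\delta_a\le C_1/j$, whose total cost is at most*
$$b^2v/j+3\omega\,\mathbb E|U_0|.$$
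*The set $W$ of pools of $U_0$ left uncovered satisfies*
$$\mathbb E|W|\le\omega v/j+4\omega\,\mathbb E|U_0|.$$

*Proof.* Take $F$ and $\varphi$ from Lemma 3.5, and put
$$\tau=b^2/j^2,\qquad\eta=j^{-1/2},\qquad\xi=j^{-1/4}.$$
In this proof, implied constants and rates of convergence as $j\to\infty$ depend only on $\omega$. Number the new steps $1,\dots,j$, and let $\mathcal H_i$ be the history after $i$ of them.

*The scheme.* After $i$ steps we have a set $U_i\subseteq U_0$. Each $a\in U_i$ carries a number $R_a\in[0,\ln(1/\omega)]$, initially zero. Put
$$z_a=(1-i/j)e^{R_a/2},\qquad\Phi_i=\sum_{a\in U_i}F(z_a).$$
Step $i+1$ is the forced step with $U=U_i$ and
$$\sigma_a=\varphi(z_a)^2,\qquad\delta_a=\sqrt{\tau\sigma_ae^{R_a}}=\frac bj\varphi(z_a)e^{R_a/2}=O(1/j).$$

Apply Lemma 3.3 to the conditional distribution of $X_{i+1}\cap U_i$ given $\mathcal H_i$. Generate the resulting variable $S_{i+1}$ from $X_{i+1}\cap U_i$, and record $x_{i+1}$ and $S_{i+1}$ in the history. Let $\rho_a=\rho_{i+1,a}$ be the associated probabilities, and increase $R_a$ by $\rho'_a=\min(\rho_a,\xi)$.

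To form $U_{i+1}$, remove the pools of $X_{i+1}$ from $U_i$. Then *discard* any remaining pool whose $R_a$ now exceeds $\ln(1/\omega)$.

*The weights.* For step $i+1$ define
$$M_B=\prod_{l=1}^i\frac{\mathbf 1(B\cap X_l=\emptyset)}{\operatorname{Prob}(B\cap X_l=\emptyset\mid\mathcal H_{l-1},S_l)},$$
where $0/0=0$. Each factor has expectation at most $1$ given $\mathcal H_{l-1}$ and $S_l$. So $\mathbb E(M_B\mid x_0)\le1$. Also $M_B>0$ for $B\subseteq U_i$.

Fix $\mathcal H_i$. Let $X'_l$ be independent of $T$, with the distribution that $X_l$ had given $\mathcal H_{l-1}$ and $S_l$. Jensen's inequality in $T$, followed by (3.4), gives
$$\begin{aligned}\mathbb E(\ln M_T\mid\mathcal H_i)&\ge-\sum_{l\le i}\ln\mathbb E\prod_{a\in X'_l\cap U_i}(1-\delta_a)\\&\ge\sum_{l\le i}\sum_{a\in U_i}\rho_{l,a}\delta_a(1-\delta_a/\eta)\\&\ge\sum_{a\in U_i}\bigl(\delta_aR_a-O(j^{-3/2})\bigr).\end{aligned}\tag{3.6}$$
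Here we used (3.4) with $\gamma_a=\delta_a$ on $U_i$ and $\gamma_a=0$ elsewhere.

*The cost.* Combine (3.2), Lemma 3.2, (3.6), Lemma 3.4 and (3.3). We have $\rho_a\le\rho'_a/\xi$, and both $\eta\ln j/\xi$ and $\sqrt{\sigma_a\delta_a}/\xi$ are $o(1)$. So the cost of step $i+1$ is at most
$$v\tau+\mathbb E\sum_{a\in U_i}\Bigl[\delta_a\ln\frac1{\tau\sigma_ae^{R_a}}-2h(\delta_a)+\bigl(\ln(1+\sigma_a)+o(1)\bigr)\rho'_a+O(j^{-3/2})\Bigr].$$
Now $\tau\sigma_ae^{R_a}=\delta_a^2$ and $h(\delta)\ge\delta\ln(1/\delta)+\delta-\delta^2$. The cost is therefore at most
$$v\tau+\mathbb E\sum_{a\in U_i}\Bigl[-2\delta_a+\bigl(\ln(1+\sigma_a)+o(1)\bigr)\rho'_a+O(j^{-3/2})\Bigr].\tag{3.7}$$

*The potential.* Condition on $\mathcal H_i$ and $S_{i+1}$. A pool $a\in U_i$ survives with probability at most $1-\rho'_a$. In terms of the old values, its new value of $z_a$ is
$$z'_a=(z_a-e^{R_a/2}/j)\,e^{\rho'_a/2}.$$
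The derivative of $F$ is Lipschitz, so the expected contribution of $a$ to $\Phi_{i+1}$ is at most
$$(1-\rho'_a)F(z'_a)=F(z_a)+2\delta_a-\bigl(F(z_a)+bz_a\varphi(z_a)\bigr)\rho'_a+O\bigl((\rho'_a)^2+j^{-2}\bigr).$$
Moreover $(\rho'_a)^2\le\xi\rho'_a$.

Add these estimates to (3.7). The terms $2\delta_a$ cancel. By (3.5), the total coefficient of $\rho'_a$ is at most $-\omega+o(1)$, which is negative for large $j$. Thus
$$\text{cost of step }(i+1)+\mathbb E\Phi_{i+1}-\mathbb E\Phi_i\le v\tau+O(j^{-3/2})\,\mathbb E|U_0|.$$
We have $\Phi_0=F(1)|U_0|$ and $\Phi_j=F(0)|U_j|$. Summing over $i$ shows that, for large $j$,
$$\text{total cost}+\omega^{-1}\,\mathbb E|U_j|\le b^2v/j+3\omega\,\mathbb E|U_0|.\tag{3.8}$$

*The discarded pools.* For $a\in U_0$, consider $e^{R_a}$ times the indicator that none of the new steps has covered $a$, stopped when $a$ leaves $U_i$. This is a supermartingale, since $(1-\rho_a)e^{\rho'_a}\le1$. It starts at $1$ and exceeds $1/\omega$ if $a$ is discarded. So $a$ is discarded with probability at most $\omega$. Every pool of $W$ is discarded or lies in $U_j$, and the theorem follows from (3.8). ∎

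**3.4 Covering the remaining pools.** A cruder scheme suffices for $W$.

LEMMA 3.6. *Suppose the history determines a set $W\subseteq A$. Let $j\ge1$ and $0<\kappa\le1$. Then $W$ can be covered by $j$ forced steps of total cost at most*
$$\kappa^2v/j+\bigl(3+2\ln(1/\kappa)\bigr)\mathbb E|W|.$$
*In each step, $T$ is contained in a set that includes each pool of $W$ independently with probability $1/j$.*

*Proof.* Give the pools of $W$ independent uniform labels in $\{1,\dots,j\}$. When $i$ steps remain, let $U$ be the uncovered part of $W$, and let $T$ consist of its pools with label $i$. Record $T$ and $x$ in the history, but not the other labels.

Given the history, the labels on $U$ are independent and uniform in $\{1,\dots,i\}$. So this is a forced step with $\delta_a=1/i$, and $\mathbb E|U|\le(i/j)\mathbb E|W|$. The last step leaves nothing uncovered.

Since $T\subseteq X\cap U$,
$$I(T;x\mid\mathcal H)\ge h(1/i)\,\mathbb E|U|-b\,\mathbb E|X\cap U|.$$
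Apply Lemma 3.2 with $M_B=1$ and $\tau=\kappa^2/j^2$, and use $h(1/i)\ge(\ln i)/i$. By (3.2), the step costs at most
$$\frac{\kappa^2v}{j^2}+\frac2j\ln\Bigl(\frac j{i\kappa}\Bigr)\mathbb E|W|+b\,\mathbb E|X\cap U|.$$
Sum over $i$. The sets $X\cap U$ partition $W$, and $\sum_{i\le j}\ln(j/i)\le j$. ∎

*Proof of Theorem 1.1.* Fix $0<\kappa\le1/6$, and let $k$ be large in terms of $\kappa$. Put $j_0=\lceil\kappa k\rceil$. The scheme has three phases.

First draw $j_0$ objects independently from $\mu$, at no cost. The set $U_0$ of uncovered pools of $A$ satisfies
$$\mathbb E|U_0|=\sum_{a\in\mathcal Q}m(\{a\})\bigl(1-m(\{a\})\bigr)^{j_0}\le\frac v{\kappa k}.$$
Next apply Theorem 3.1 with $j=k-2j_0$ and $\omega=\kappa^3$. This costs at most $(b^2+O(\kappa))v/k$ and leaves $\mathbb E|W|=O(\kappa^2v/k)$, where the implied constants are absolute. Finally apply Lemma 3.6 with $j_0$ steps. The scheme always covers $A$, and its total cost is
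$$K\le(b^2+O(\kappa))v/k.$$

(a) By Lemma 3.1, independent uniform objects satisfy $g(x_0)\subseteq g(x_1)\cup\dots\cup g(x_k)$ with probability at least $e^{-K}$. For small $\kappa$ this proves (2.1) for rational distributions, and hence for all distributions by continuity. The set $\{x_1,\dots,x_k\}$ can be extended at random to a uniform $k$-set, and extending it only adds candidates. Thus $\mathbb E|\bar P|\ge ne^{-K}$.

(b) We show that the scheme rarely draws $x_0$ again. Regard the steps of the first phase as forced steps with $T=\emptyset$.

With probability at least $1-\kappa$ we have $|U_0|\le v/(\kappa^2k)$. Given this event, each $|T|$ is stochastically dominated by a binomial variable of mean $O_\kappa(v/k^2)$. Put
$$t=\lceil C_2(v/k^2+\ln k)\rceil,$$
with $C_2$ large in terms of $\kappa$. Each $|T|$ then exceeds $t$ with conditional probability at most $2^{-t}\le\kappa/k$.

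If $C$ is large enough, the hypothesis of (b) bounds the number of subsets of $\mathcal Q$ of size at most $t$ by
$$k^{2t}(1+k^{-2})^v\le n^{1/4}.$$
So, with probability at least $1-n^{-1/4}$, every $B\subseteq A$ of size at most $t$ has $m(B)\ge n^{-1/2}$. Given the history and $T$, a step draws $x_0$ with probability $1/(nm(T))$. Hence
$$\operatorname{Prob}(x_0\in\{x_1,\dots,x_k\})\le2\kappa+n^{-1/4}+kn^{-1/2}\le3\kappa.$$

Let $\mathcal E$ be the event that $A$ is covered and $x_0\notin\{x_1,\dots,x_k\}$. Lemma 3.1 gives
$$\mu^{k+1}(\mathcal E)\ge\tfrac14e^{-K/(1-3\kappa)}.$$
Extending $\{x_1,\dots,x_k\}$ to a uniform $k$-subset of $\mathcal O\setminus\{x_0\}$ shows that $\tilde d\ge(n-k)\mu^{k+1}(\mathcal E)$. Since $k\le n/2$, taking $\kappa$ small completes the proof. ∎

**3.5 Evaluation for the Bernoulli distribution.** The next two theorems are the lower bounds of Theorems 1.2 and 1.3.

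THEOREM 3.2. *Under the hypotheses of Theorem 1.2, any $v$ pools have*
$$\tilde d\ge n\exp\bigl(-(b+o(1))\sqrt{2v\ln v}\bigr).$$

*Proof.* Let $k=\lceil b\sqrt{2v/\ln v}\rceil$. Then $(v/k^2+\ln k)\ln k=O(\ln^2v)=o(\ln n)$, so Theorem 1.1(b) applies conditionally on $|P|=k$. Also
$$\operatorname{Prob}(|P|=k)\ge(p/k)^k(1-p/n)^n=e^{-(1+o(1))k\ln k}.$$
Both $k\ln k$ and $b^2v/k$ are asymptotic to $\frac b2\sqrt{2v\ln v}$. ∎

Now assume the hypotheses of Theorem 1.3. Let $y$ attain the minimum in the definition of $v^*$, and put
$$k=pe^y,\qquad J=ky-(k-p).$$
Here $k$ need not be an integer, and $0\le J\le ky$. The condition for a minimum is $2ky=L+k-p$. It follows that
$$L=ky+J,\qquad v^*=k^2y/b^2,\qquad L/2\le ky\le L,\qquad k-p\le L.\tag{3.9}$$

We have $k\to\infty$. Otherwise, along a subsequence with $k$ bounded, (3.9) would give $p=ke^{-y}\le ke^{-L/(2k)}=n^{-\Omega(1)}$. Consequently $y=o(L)$, and both $k$ and $v^*$ are at most $pe^{o(L)}$.

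THEOREM 3.3. *Fix $0<\epsilon<1$. Under the hypotheses of Theorem 1.3, if $v\le(1-\epsilon)v^*$ and $n$ is large, then $\tilde d>v^*$.*

*Proof.* Choose $\kappa>0$ such that $(1+\kappa)(1-\epsilon)/(1-\kappa)\le1-\epsilon/2$. Let $\mathcal E$ be the event $(1-\kappa)k\le|P|\le2k$. By Theorem 1.1(a) and (3.9),
$$\mathbb E\bigl(|\bar P\setminus P|\bigm|\mathcal E\bigr)\ge ne^{-(1-\epsilon/2)ky}-2k\ge pe^{J+\epsilon L/4}-2k\ge\tfrac12pe^{J+\epsilon L/4}.$$

Under the Bernoulli distribution with parameter $k$, the event $\mathcal E$ has probability $1-o(1)$. The relative entropy of this distribution with respect to the one with parameter $p$ is
$$ky+(n-k)\ln\frac{n-k}{n-p}\le J+\frac{(k-p)^2}{n-p}=J+o(L).$$
Since $J\le L$, inequality (3.1) gives $\operatorname{Prob}(\mathcal E)\ge e^{-J-o(L)}$. Therefore $\tilde d\ge pe^{\epsilon L/4-o(L)}>v^*$. ∎

Every two-stage algorithm asks at least $v+\tilde d$ queries on average, so $N(n,p)\ge(1-o(1))v^*$.

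## 4 Probabilistic construction of pools

Take $w$ groups of $\ell\ge2$ pools. Put each object into one uniformly random pool of each group, with all choices independent. This is the construction with a constant number of tests per object in [1].

LEMMA 4.1. *If $P$ is a uniform $k$-set, some outcome of the construction has*
$$\tilde d\le n\bigl(1-(1-1/\ell)^k\bigr)^w.$$
*If $P$ is Bernoulli with parameter $p$, some outcome has*
$$\tilde d\le n\,4^{-w}\exp\bigl(p(e^{w/(\ell-1)}-1)\bigr).$$

*Proof.* Given $i$ positives, a negative object is unresolved with probability $(1-(1-1/\ell)^i)^w$. This proves the first claim. Since $1-u\le1/(4u)$ for $u>0$, the same probability is at most $4^{-w}e^{iw/(\ell-1)}$. For the second claim, average over $i$ and use $\mathbb Ez^{|P|}\le e^{p(z-1)}$. ∎

THEOREM 4.1. *The following bounds are attainable.*

(a) *For a uniform $k$-set with $k\to\infty$ and $v/k\to\infty$, there are $v$ pools with $\tilde d\le n\exp(-(1-o(1))b^2v/k)$.*

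(b) *Under the hypotheses of Theorem 1.2, there are $v$ pools with $\tilde d\le n\,2^{-(1-o(1))\sqrt{2v\ln v}}$.*

(c) *Under the hypotheses of Theorem 1.3, $N(n,p)\le(1+o(1))v^*$.*

*Proof.* (a) Take $\ell=\lceil k/b\rceil+1$ and $w=\lfloor v/\ell\rfloor$. Then $(1-1/\ell)^k\ge1/2$, so $\tilde d\le n2^{-w}$.

(b) Take $\ell=\lceil\sqrt{2v/\ln v}\rceil+1$ and $w=\lfloor v/\ell\rfloor$. Then $w/(\ell-1)\le\frac12\ln v$, so $\tilde d\le n4^{-w}e^{p\sqrt v}$. Here $2w\sim\sqrt{2v\ln v}$.

(c) With $k$ and $y$ as in (3.9), take $w=\lceil ky/b\rceil$ and $\ell=\lceil w/y\rceil+1$. Both $ky$ and $k$ tend to infinity, so $w\ell\sim v^*$. Lemma 4.1 gives
$$\tilde d\le ne^{-2ky+k-p}=ne^{-L}=p.$$
Testing all candidates individually takes at most $2p$ queries on average. This is $o(v^*)$, because $v^*\ge pL/(2b^2)$. ∎

Together with Section 3.5, this proves Theorems 1.2 and 1.3.

## 5 Implications for general algorithms

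In library screening the same objects are tested many times, and it is the preparation of a new pool that is expensive [12]. Theorem 1.2 gives the optimal tradeoff in this setting as well, however many stages are used.

THEOREM 5.1. *Fix $p>0$ and $0<c<1/(4b^2)$. Put $\beta=2b\sqrt c$ and fix $\gamma>\beta$. Suppose an algorithm that always determines $P$ is applied to $\lceil n^\gamma\rceil$ independent Bernoulli instances with parameter $p$. With probability at least $1-\exp(-n^{\gamma-\beta-o(1)})$, either it uses more than $c\ln^2n/\ln\ln n$ distinct non-singleton pools, or it averages at least $n^{1-\beta-o(1)}$ individual queries per instance.*

*Proof.* Put $r=\lceil n^\gamma\rceil$ and $v=\lfloor c\ln^2n/\ln\ln n\rfloor$. Let $d_*=n^{1-\beta+o(1)}$ be the minimum in Theorem 1.2. Let $\mathcal Q_i$ consist of the first $v$ non-singleton pools used before instance $i$, or all of them if there are fewer. Let $d_i$ count the unresolved negatives of instance $i$ with respect to $\mathcal Q_i$.

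We have $0\le d_i\le n$, and the conditional mean of $d_i$ given the earlier instances is at least $d_*$. The inequality $e^{-u}\le1-(1-1/e)u$ on $[0,1]$ therefore gives
$$\mathbb E\,e^{-\sum_id_i/n}\le e^{-(1-1/e)rd_*/n}.$$
By Markov's inequality, $\sum_id_i\ge rd_*/2$ except with probability at most $e^{-rd_*/(8n)}$.

Suppose at most $v$ non-singleton pools are ever used. Then all but at most $v$ instances use only singletons and members of $\mathcal Q_i$. In such an instance each unresolved negative $x$ must be queried individually, since otherwise $P\cup\{x\}$ would give the same answers. For large $n$, the total number of individual queries is thus at least $rd_*/2-vn\ge rd_*/4$. ∎

The exponent $1-2b\sqrt c$ is optimal by Theorem 4.1(b). The corresponding exponent in [12] is $1-4\sqrt{bc}$.

## 6 Some problems

Our results determine the leading constants when the relevant number of positives tends to infinity. They leave the following questions open.

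PROBLEM 6.1. For fixed $k\ge2$ and $v\to\infty$, find the exact exponent of the minimum of the left side of (2.1). Is it attained by uniformly random sets of a fixed size? This bears on the constant in $N(n,p)$ when $p$ is a fixed negative power of $n$.

PROBLEM 6.2. Theorem 1.1 bounds an expectation. Does the same exponent hold for most positive sets? A positive answer would determine the asymptotic capacity of almost disjunctive codes, whose upper bound is posed as a problem in [7].

PROBLEM 6.3. Find the second-order term and the width of the threshold in Theorem 1.2.

## References

[1] M. Aldridge, Conservative two-stage group testing in the linear regime, arXiv:2005.06617.

[2] T. Austin, Measure concentration and the weak Pinsker property, arXiv:1705.00302.

[3] T. Berger and V. I. Levenshtein, Asymptotic efficiency of two-stage disjunctive testing, *IEEE Trans. Inform. Theory* 48 (2002).

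[4] B. H. Bloom, Space/time trade-offs in hash coding with allowable errors, *Comm. ACM* 13 (1970).

[5] P. Damaschke and A. Schliep, An optimization problem related to Bloom filters with bit patterns, *Proc. SOFSEM* (2018).

[6] A. G. D'yachkov and V. V. Rykov, A survey of superimposed code theory, *Problems Control Inform. Theory* 12 (1983).

[7] A. G. D'yachkov, I. V. Vorobyev, N. A. Polyanskii and V. Yu. Shchukin, Almost disjunctive list-decoding codes, arXiv:1407.2482.

[8] A. El Alaoui and A. Montanari, An information-theoretic view of stochastic localization, arXiv:2109.00709.

[9] R. Eldan, Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation, arXiv:1811.11530.

[10] Z. Füredi, On $r$-cover-free families, *J. Combin. Theory Ser. A* 73 (1996).

[11] O. Johnson, M. Aldridge and J. Scarlett, Performance of group testing algorithms with near-constant tests per item, *IEEE Trans. Inform. Theory* 65 (2019).

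[12] E. Knill, Lower bounds for identifying subset members with subset queries, *Proc. 6th ACM–SIAM Symposium on Discrete Algorithms* (1995).

[13] V. I. Levenshtein, A universal bound for a covering in regular posets and its application to pool testing, *Discrete Math.* 266 (2003).

[14] B. G. Lindsay, The geometry of mixture likelihoods: a general theory, *Ann. Statist.* 11 (1983).

[15] M. Mézard and C. Toninelli, Group testing with random pools: optimal two-stage algorithms, *IEEE Trans. Inform. Theory* 57 (2011); arXiv:0706.3104.

[16] E. Mossel, J. Niles-Weed, N. Sun and I. Zadik, A second moment proof of the spread lemma, arXiv:2209.11347.

[17] B. Szegedy, An information theoretic approach to Sidorenko's conjecture, arXiv:1406.6738.

[18] T.-K. Tran and J. Scarlett, Improved constants in the Kautz–Singleton construction for probabilistic group testing, arXiv:2611.25468.
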